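# A proof of the books-versus-triangles conjecture of Conlon, Fox and Sudakov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n/6\le b<n/4$. We prove that every $n$-vertex graph with at least $\lfloor n^2/4\rfloor$ edges and book number at most $b$, other than the balanced complete bipartite graph, has at least $b^2(n-4b)$ triangles, and that a blow-up of the 3-prism is the only extremal graph. This conjecture of Conlon, Fox and Sudakov was previously known only near the two ends of the range. The proof is elementary and works for every $n$. It rests on a sharp inequality for Seidel switching, which also proves the two-dimensional case of a conjecture of Matoušek and Wagner on the cofilling profile of the simplex.

## 1. Introduction

For a graph $G$, let $e(G)$ be its number of edges and $t(G)$ its number of triangles. The *book number* $b(G)$ is the largest number of triangles sharing an edge.

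For integers $n$ and $b$ with $n/6\le b<n/4$, the graph $S_{b,n}$ has six parts, of sizes
$$|U_1|=|U_2|=|V_1|=|V_2|=b,\qquad |U_3|=\left\lfloor \tfrac{n-4b}{2}\right\rfloor,\qquad |V_3|=\left\lceil \tfrac{n-4b}{2}\right\rceil .$$
The pairs $(U_i,U_j)$ and $(V_i,V_j)$ for $i\ne j$, and the pairs $(U_i,V_i)$, are completely joined. There are no other edges. This graph has $\lfloor n^2/4\rfloor$ edges, book number $b$, and $b^2(n-4b)$ triangles.

### Previous results

Edwards, and independently Khadžiivanov and Nikiforov [5], proved that $b(G)\ge n/6$ whenever $e(G)>n^2/4$. Mubayi [8] studied the least number of triangles in such a graph when $b(G)\le \mu n$. He found it asymptotically for $1/4<\mu<1/2$. For $1/6<\mu<1/4$ he showed that it is cubic in $n$, and asked for the constant.

Conlon, Fox and Sudakov [2, Conjecture 1.1] conjectured that $S_{b,n}$ is the unique extremal graph throughout $n/6\le b<n/4$, in the sense of Theorem 1 below. To our knowledge, the following cases were known:

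* $b=n/6$ and $0.2495n\le b<n/4$, by Conlon, Fox and Sudakov [2];
* $n/6\le b\le(1/6+\varepsilon)n$ for a small unspecified $\varepsilon>0$, by Chen, Ma and Wang [1].

### New results

We prove the conjecture in full.

**Theorem 1.** *Let $n/6\le b<n/4$. Let $G$ be an $n$-vertex graph with $e(G)\ge\lfloor n^2/4\rfloor$ and $b(G)\le b$ which is not the balanced complete bipartite graph. Then*
$$t(G)\ge b^2(n-4b),$$
*with equality if and only if $b$ is an integer and $G\cong S_{b,n}$.*

Together with the construction in [2, Section 1], this answers Mubayi's question: for every fixed $\mu\in(1/6,1/4)$, the minimum is $(\mu^2(1-4\mu)+o(1))n^3$.

We deduce Theorem 1 from a stronger statement with no hypothesis on books. Let $D(G)$ be the least number of edges whose deletion makes $G$ bipartite.

**Theorem 2.** *Let $G$ be an $n$-vertex graph with $e(G)\ge\lfloor n^2/4\rfloor$ and $0<D(G)\le n^2/18$. Let $r\in[n/6,n/4)$ be the real number with $D(G)=r(n-4r)$. Then*
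$$t(G)\ge rD(G)=r^2(n-4r).$$
*If equality holds and $r$ is an integer, then $G\cong S_{r,n}$.*

The same argument solves a second problem. Call a triple of vertices *odd* if it spans one or three edges, and let $T(K)$ be the number of odd triples in a graph $K$. Let $\partial S$ be the number of edges between a vertex set $S$ and its complement. An $n$-vertex graph is *minimal* (or Seidel-minimal) if $\partial S\le\frac12|S|(n-|S|)$ for all $S$.

The *cofilling profile* $\varphi_2(\alpha)$ is the lower limit, as $n\to\infty$, of the minimum of $T(K)/\binom n3$ over minimal graphs with at least $\alpha\binom n2$ edges. A construction of Matoušek and Wagner [7] gives
$$\varphi_2(\alpha)\le\tfrac34\alpha\left(1+\sqrt{1-4\alpha}\right)\qquad(0\le\alpha\le 2/9),$$
and they conjectured that it is optimal. They proved the lower bound $\frac34(1-\sqrt{1-4\alpha})(1-4\alpha)$. Král', Mach and Sereni [6] proved the lower bound $\frac34\alpha(3-\sqrt{8\alpha+1})$.

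**Theorem 3.** *Let $K$ be a minimal graph on $n$ vertices with $\beta(n-2\beta)$ edges, where $\beta\in[n/3,n/2)$ is real. Then $T(K)\ge\beta^2(n-2\beta)$, with equality only if $K$ is $K_{\beta,n-2\beta}$ together with $\beta$ isolated vertices. Consequently,*
$$\varphi_2(\alpha)=\tfrac34\alpha\left(1+\sqrt{1-4\alpha}\right)\qquad\text{for }0\le\alpha\le 2/9 .$$

### Method

We take the symmetric difference $K$ of $G$ with a nearest complete bipartite graph. The graph $K$ is minimal and has the same odd triples as $G$. We count these triples using the degrees of $K$. The main loss comes from edges joining a vertex of large degree to one of small degree, and we control it by switching subsets of neighbourhoods.

Switching is due to van Lint and Seidel [9]. Averaging over neighbourhood cuts goes back to Erdős, Faudree, Pach and Spencer [3]. Estimating odd triples through degrees follows [7], and testing minimality on neighbourhoods and their subsets appears in [6]. The new ingredient is Proposition 4. Apart from the upper bound on $\varphi_2$ quoted above, the proofs of Theorems 1–3 are self-contained.

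## 2. Switching and the key inequality

Let $G$ be a graph on a set $V$ of $n$ vertices, and let $A\subseteq V$. The *switching* $G^A$ is obtained by interchanging edges and non-edges between $A$ and $V\setminus A$. We have
$$(G^A)^S=G^{A\triangle S},\qquad e(G^A)=e(G)+|A|(n-|A|)-2\partial A. \tag{1}$$
Thus a switching of $G$ with the fewest edges is minimal. Switching changes zero or two pairs in each triple, so it preserves the set of odd triples.

An edge $uv$ lies in $n-d(u)-d(v)+|N(u)\cap N(v)|$ triples that span no other edge. Summing over the edges and adding the triangles gives
$$T(G)=n\,e(G)-\sum_v d(v)^2+4t(G). \tag{2}$$

In $G^{N(v)}$ the vertex $v$ is isolated, so the edges of $G^{N(v)}$ correspond to the odd triples containing $v$. Hence
$$3T(G)=\sum_v e\big(G^{N(v)}\big). \tag{3}$$

**Proposition 4.** *Let $K$ be a minimal graph with $n$ vertices, $m$ edges and degrees $k_v$. Let $\beta\ge\gamma>0$, $\eta\ge0$ and $\epsilon_v\ge0$ $(v\in V(K))$ be real numbers with*
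$$n=2\beta+\gamma,\qquad m+\eta=\beta\gamma .$$
*Suppose that, for every vertex $v$ and every $S\subseteq N_K(v)$,*
$$\partial S+\frac\eta2\le\frac12|S|(n-|S|)+(k_v-|S|)^2+\epsilon_v. \tag{4}$$
*Then*
$$T(K)+\sum_v\epsilon_v\ge\beta^2\gamma .$$
*If equality holds, then $\beta$ and $\gamma$ are integers, $K$ is $K_{\beta,\gamma}$ together with $\beta$ isolated vertices, and every $\epsilon_v$ is zero.*

We first deduce the theorems, and prove the proposition in Section 4.

## 3. Proofs of the theorems

### Proof of Theorem 3

Apply Proposition 4 with $\gamma=n-2\beta$ and $\eta=\epsilon_v=0$. Condition (4) follows from minimality. This proves the first assertion.

As $\beta$ decreases from $n/2$ to $n/3$, the quantities $\beta(n-2\beta)$ and $\beta^2(n-2\beta)$ increase from $0$ to $n^2/9$ and $n^3/27$, respectively. A minimal graph with $m>n^2/9$ edges has $T\ge nm/3>n^3/27$, by (3). So the bound $T\ge\beta^2(n-2\beta)$ holds for all minimal graphs with *at least* $\beta(n-2\beta)$ edges.

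Choose $\beta$ with $\beta(n-2\beta)=\alpha\binom n2$. Then $\beta/n\to(1+\sqrt{1-4\alpha})/4$, which gives the stated lower bound on $\varphi_2(\alpha)$. The matching upper bound is in [7]. ∎

### Preparation for Theorems 1 and 2

Let $G$ have $n$ vertices and $e(G)\ge\lfloor n^2/4\rfloor$, and write $D=D(G)$. Define
$$f(p)=e(G)-p(n-p),\qquad \epsilon_v=f(d_G(v)).$$
Then $f(p)=f(n-p)\ge0$ for every integer $p$. Since $f(p+i)+f(p-i)=2f(p)+2i^2$, we obtain
$$f(p+i)\le 2f(p)+2i^2\qquad(p,i\in\mathbb Z). \tag{5}$$
Also $\sum_v\epsilon_v=\sum_vd_G(v)^2-n\,e(G)$, so (2) becomes
$$4t(G)=T(G)+\sum_v\epsilon_v. \tag{6}$$

For $B\subseteq V$, let $D_B$ be the number of edges of $G$ inside $B$ or inside $V\setminus B$. Then $D=\min_BD_B$, and (1) gives
$$e(G^B)=2D_B-f(|B|)\ge 2D-f(|B|). \tag{7}$$
By (3) and (7), $3T(G)\ge2nD-\sum_v\epsilon_v$. With (6), this recovers the known bound (see [2, Lemma 2.1])
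$$t(G)\ge nD/6. \tag{8}$$

### Proof of Theorem 2

Put $\beta=2r$ and $\gamma=n-4r$. Then $\beta\ge\gamma>0$ and $\beta\gamma=2D$. Choose $A$ so that $K=G^A$ has as few edges as possible, and put $m=e(K)$ and $\eta=2D-m$. The graph $K$ is minimal. Taking $B$ with $D_B=D$ in (7) shows that $m\le 2D$, so $\eta\ge0$.

We check (4). Let $S\subseteq N_K(v)$. The set $A\triangle N_K(v)$ equals $N_G(v)$ if $v\notin A$, and equals $V\setminus N_G(v)$ if $v\in A$. In both cases $f(|A\triangle N_K(v)|)=\epsilon_v$. The sizes of $A\triangle S$ and $A\triangle N_K(v)$ differ by at most $k_v-|S|$, so (5) gives
$$f(|A\triangle S|)\le2\epsilon_v+2(k_v-|S|)^2 .$$
By (1) and (7), with $\partial S$ computed in $K$,
$$m+|S|(n-|S|)-2\partial S=e(G^{A\triangle S})\ge m+\eta-f(|A\triangle S|).$$
These two inequalities give (4). Proposition 4 and (6) now yield
$$4t(G)=T(K)+\sum_v\epsilon_v\ge\beta^2\gamma=4r^2(n-4r).$$

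Suppose that equality holds and $r$ is an integer. Then $K$ is $K_{\beta,\gamma}$ with $\beta$ isolated vertices. Switching the isolated vertices gives a complete tripartite graph, with parts $W_1,W_2,W_3$ of sizes $2r,2r,n-4r$. So $G$ is obtained from this tripartite graph by switching some set $U$.

Put $U_i=W_i\cap U$ and $V_i=W_i\setminus U$. These six sets are joined in $G$ exactly as in the definition of $S_{r,n}$. It remains to find their sizes.

Every $\epsilon_v$ is zero, so $d_G(v)(n-d_G(v))\ge\lfloor n^2/4\rfloor$, that is, $|2d_G(v)-n|\le1$. Put $\delta_i=|U_i|-|V_i|$. Each $W_i$ is nonempty, and the degree of any of its vertices gives
$$|\delta_j+\delta_l-\delta_i|\le1\qquad\text{for }\{i,j,l\}=\{1,2,3\}.$$
Adding two of these inequalities shows that $|\delta_i|\le1$ for each $i$. Since $\delta_1$ and $\delta_2$ are even, they vanish. Hence $G\cong S_{r,n}$. ∎

### Proof of Theorem 1

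The graph $G$ is not bipartite, since the only bipartite graph with at least $\lfloor n^2/4\rfloor$ edges is the balanced complete one. So $D>0$. The function $F(x)=x^2(n-4x)$ is strictly decreasing on $[n/6,n/4]$, and $F(n/6)=n^3/108$.

If $D>n^2/18$, then (8) gives $t(G)>n^3/108\ge F(b)$.

Otherwise, let $r$ be as in Theorem 2. A set of $D$ edges whose deletion makes $G$ bipartite meets every triangle. Therefore
$$rD\le t(G)\le b(G)\,D .$$
Thus $r\le b(G)\le b$, and $t(G)\ge F(r)\ge F(b)$.

If $t(G)=F(b)$, then $r=b(G)=b$. So $r$ is an integer, and Theorem 2 gives $G\cong S_{b,n}$. Conversely, $S_{b,n}$ attains the bound. ∎

## 4. Proof of Proposition 4

All notation in this section refers to $K$, whose vertex set is $V$ and edge set is $E$. We write $e(S)$ for the number of edges inside $S$, and $\tau$ for the number of triangles. For each vertex $v$, put
$$y_v=\beta-k_v,\qquad \tau_v=e(N(v)),\qquad z_v=e(V\setminus N(v))+\frac\eta2\ \ge 0.$$
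Minimality gives $k_v\le n/2\le\frac32\beta$.

Call $v$ *heavy* if $k_v\ge\beta$, and *light* otherwise. Let $E_L$ be the set of edges with two light ends. For a light vertex $v$, let $H_v$ and $L_v$ be its sets of heavy and light neighbours, and put
$$h_v=|H_v|,\qquad a_v=\frac\eta2+\sum_{x\in H_v}(k_x-\beta).$$

### 4.1. Counting odd triples

**Lemma 5.**
$$\beta\,T(K)\ge\beta^3\gamma+\frac{\eta^2}2+\sum_{uv\in E_L}y_uy_v+\frac12\sum_vk_vz_v-\sum_{v\text{ light}}y_va_v+4\beta\tau-\frac12\sum_vk_v\tau_v .$$

*Proof.* For each $v$ we have $\sum_{u\in N(v)}k_u=m+\frac\eta2+\tau_v-z_v$. Multiplying by $k_v/2$ and summing gives
$$\sum_{uv\in E}k_uk_v=m^2+\frac{m\eta}2+\frac12\sum_vk_v(\tau_v-z_v).$$
We also have
$$\sum_{uv\in E}y_uy_v=\beta^2m-\beta\sum_vk_v^2+\sum_{uv\in E}k_uk_v.$$
Substitute these into (2) and use $\beta n-m=2\beta^2+\eta$. This gives the identity
$$\beta\,T(K)=\beta^2m+\frac{m\eta}2+\sum_{uv\in E}y_uy_v+\frac12\sum_vk_v(z_v-\tau_v)+4\beta\tau .$$

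An edge with two heavy ends has $y_uy_v\ge0$. The edges with exactly one heavy end contribute $\sum_{v\text{ light}}y_v(\eta/2-a_v)$ to $\sum_{uv\in E} y_uy_v$. Moreover,
$$\sum_{v\text{ light}}y_v\ge\sum_{v\in V}y_v=\beta n-2m.$$
The lemma follows because
$$\beta^2m+\frac{m\eta}2+\frac\eta2(\beta n-2m)=\beta^2m+\frac\eta2(2\beta^2+\eta)=\beta^3\gamma+\frac{\eta^2}2. \qquad ∎$$

It remains to show that the negative terms in Lemma 5 are covered by the nonnegative terms following $\beta^3\gamma$, together with $\beta\sum_v\epsilon_v$. We use one estimate for vertices, one for edges and one for triangles.

### 4.2. The vertex estimate

Call a light vertex *low* if $k_v<\frac23\beta$, and *medium* otherwise. Define weights by
$$(\theta_v,w_v)=\begin{cases}\left(\frac12,\ y_v-\frac12k_v\right)&\text{if $v$ is low},\\[2pt] \left(y_v/k_v,\ 0\right)&\text{if $v$ is medium}.\end{cases}$$
In both cases $0<\theta_v\le\frac12$ and $y_v=\theta_vk_v+w_v$. If $v$ is low, then $w_v>0$.

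For $uv\in E_L$, let $h_{uv}$ be the number of heavy common neighbours of $u$ and $v$, and put
$$j_{uv}=2h_{uv}+\#\{\text{medium common neighbours of $u$ and $v$}\}.$$
For $v$ low and $u\in L_v$, put
$$c_{vu}=\begin{cases}k_v&\text{if $u$ is low},\\[2pt] \min\left\{k_v,\ y_u+\dfrac{z_v}{2\beta-k_v}+j_{uv}\right\}&\text{if $u$ is medium}.\end{cases}$$
For $v$ medium, put $c_{vu}=0$. Finally, for $v$ light, put
$$R_v=\left(\frac\beta5+2\theta_vk_v\right)\tau_v+2w_v\,e(H_v)+\theta_v\sum_{u\in L_v}\left(\frac32\beta-k_u\right)h_{uv}.$$
The terms $j_{uv}$ and $R_v$ vanish when $K$ is triangle-free.

**Lemma 6.** *Every light vertex $v$ satisfies*
$$y_va_v\le\beta\epsilon_v+\frac{y_vh_v}{2\beta-k_v}\,z_v+\sum_{u\in L_v}(\theta_vz_u+w_vc_{vu})+R_v .$$
*The inequality is strict if $\eta=0$ and $v$ is a low vertex with a low neighbour.*

*Proof.* Write $k=k_v$ and $h=h_v$. Condition (4) with $S=N(v)$ gives
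$$\beta\gamma=m+\eta=\tau_v+z_v+\partial N(v)+\frac\eta2\le\tau_v+z_v+\epsilon_v+\frac12k(n-k).$$
Since $\beta\gamma-\frac12k(n-k)=\frac12(\gamma-k)(2\beta-k)$, it follows that
$$\frac{\gamma-k}2\le\frac{z_v+\tau_v+\epsilon_v}{2\beta-k}. \tag{9}$$

Now let $I\subseteq L_v$, $S=H_v\cup I$ and $s=|S|$. By (4),
$$\begin{aligned}a_v-\sum_{u\in I}y_u&=\frac\eta2+\partial S+2e(S)-\beta s\\ &\le\frac12s(\gamma-s)+(k-s)^2+2e(S)+\epsilon_v\\ &\le\frac12s(\gamma-k)+k(k-s)+2e(S)+\epsilon_v .\end{aligned}$$
Put
$$P=\epsilon_v+\frac{hz_v+k(\tau_v+\epsilon_v)}{2\beta-k}.$$
Using (9) and $s=h+|I|\le k$, we obtain
$$a_v\le P+\sum_{u\in I}\left(y_u+\frac{z_v}{2\beta-k}\right)+k\,|L_v\setminus I|+2e(H_v\cup I). \tag{10}$$
If $\eta=0$ and $I\ne L_v$, then (10) is strict, because minimality allows us to omit the positive term $(k-s)^2$ above.

We derive two bounds on $a_v$.

*First bound.* Let $u\in L_v$. Each $x\in H_v\setminus N(u)$ has at least $k_x-k_u$ neighbours outside $N(u)$. Summing over these $x$ counts edges inside $V\setminus N(u)$, and only edges inside $H_v$ can be counted twice. Hence
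$$\sum_{x\in H_v\setminus N(u)}(k_x-k_u)\le e(V\setminus N(u))+\tau_v .$$
Each of the $h_{uv}$ remaining vertices of $H_v$ has degree at most $\frac32\beta$. Therefore
$$a_v+hy_u=\frac\eta2+\sum_{x\in H_v}(k_x-k_u)\le z_u+\tau_v+\left(\frac32\beta-k_u\right)h_{uv}. \tag{11}$$
On the other hand, (10) with $I=L_v$ reads
$$a_v-\sum_{u\in L_v}y_u\le\epsilon_v+\frac{k(z_v+\tau_v+\epsilon_v)}{2\beta-k}+2\tau_v.$$
Multiplying by $h$ and using $h\le k$ gives
$$ha_v-h\sum_{u\in L_v}y_u\le kP+2h\tau_v.$$
Add to this the $k-h$ inequalities (11). The terms $y_u$ cancel, and we get
$$ka_v\le kP+2k\tau_v+\sum_{u\in L_v}\left[z_u+\left(\frac32\beta-k_u\right)h_{uv}\right]. \tag{12}$$

*Second bound, for $v$ low.* Let $I$ be the set of medium neighbours $u$ of $v$ with $c_{vu}<k$. Since all vertices of $I$ are medium,
$$2e(H_v\cup I)\le2e(H_v)+\sum_{u\in I}j_{uv}.$$
So (10) gives
$$a_v\le P+2e(H_v)+\sum_{u\in L_v}c_{vu}. \tag{13}$$
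This is strict if $\eta=0$ and $v$ has a low neighbour.

*Combining the bounds.* Take $\theta_v$ times (12) and, if $v$ is low, add $w_v$ times (13). The left side is $y_va_v$. The terms involving $P$ add up to
$$y_vP=\frac{y_vh}{2\beta-k}\,z_v+\kappa\tau_v+(y_v+\kappa)\epsilon_v,\qquad\text{where }\kappa=\frac{k(\beta-k)}{2\beta-k}.$$
We have $y_v+\kappa\le\beta$ because $\kappa\le k$. We have $\kappa\le\beta/5$ because $5k^2-6\beta k+2\beta^2\ge0$. The lemma follows. ∎

### 4.3. The edge estimate

For $uv\in E_L$ with $v$ low and $u$ medium, put
$$\rho_{uv}=\rho_{vu}=y_v(1-2\theta_u)\ge0.$$
If both ends are low or both are medium, put $\rho_{uv}=0$.

**Lemma 7.** *Every $uv\in E_L$ satisfies*
$$\theta_vz_u+\theta_uz_v+w_vc_{vu}+w_uc_{uv}\le y_uy_v+\frac12(z_u+z_v)+\rho_{uv}\,j_{uv}.$$
*The inequality is strict if at least one end is medium.*

*Proof.* If both ends are medium, this follows from $w_u=w_v=0$, $\theta_u,\theta_v\le\frac12$ and $y_uy_v>0$.

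If both ends are low, it follows from the identity
$$y_uy_v-w_vk_v-w_uk_u=(k_u+k_v-\beta)^2+\frac12(k_u-k_v)^2 .$$

Now let $v$ be low and $u$ medium. Write $c=c_{vu}$, $\rho=\rho_{uv}$ and $q=\frac{z_v}{2\beta-k_v}+j_{uv}$, so that $c=\min\{k_v,y_u+q\}$. We claim that
$$w_vc<y_uy_v+\rho q. \tag{14}$$
If $c\le y_u$, this holds because $w_v<y_v$.

Otherwise $y_u<c\le k_v$. Then $y_v<k_u$, and so $y_v-2y_u<y_v(1-2y_u/k_u)=\rho$. Using $c\le k_v$ and $(c-2y_u)^2\ge0$, we get
$$w_vc\le y_vc-\frac{c^2}2\le y_uy_v+(y_v-2y_u)(c-y_u)<y_uy_v+\rho(c-y_u)\le y_uy_v+\rho q .$$
This proves (14).

Since $y_v/(2\beta-k_v)\le\frac12$, we have $\rho q\le(\frac12-\theta_u)z_v+\rho j_{uv}$. Together with $\theta_v=\frac12$ and $w_u=0$, this gives the lemma. ∎

### 4.4. The triangle estimate

**Lemma 8.**
$$\frac12\sum_vk_v\tau_v+\sum_{v\text{ light}}R_v+\sum_{uv\in E_L}\rho_{uv}\,j_{uv}\le\frac{239}{60}\,\beta\tau .$$

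*Proof.* The left side is a weighted count of triangles. We show that each triangle has weight at most $\frac{239}{60}\beta$. The weight is homogeneous of degree one in $\beta$ and the degrees, so we rescale these numbers to make $\beta=1$.

The weight of a triangle is the sum of the following contributions.

* Each heavy vertex $x$ contributes $k_x/2\le\frac34$.
* Each light vertex $v$ contributes $\frac12k_v+\frac15+2\theta_vk_v$. This equals $\frac15+\frac32k_v$ if $v$ is low, and $\frac7{10}+\frac32y_v$ if $v$ is medium. In both cases it is at most $\frac65$.
* A light vertex $v$ contributes a further $2w_v$ if the other two vertices are heavy.
* An edge $uv\in E_L$ contributes $\theta_v(\frac32-k_u)+\theta_u(\frac32-k_v)+2\rho_{uv}$ if the third vertex is heavy, $\rho_{uv}$ if it is medium, and $0$ if it is low.

For a medium vertex $u$ we have $0<y_u\le\frac13$ and $\theta_u=y_u/(1-y_u)$. It follows that
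$$\theta_u\ge y_u,\qquad 2y_u-\tfrac12\theta_u\le\tfrac5{12},\qquad \tfrac32y_u-\tfrac23\theta_u\le\tfrac16. \tag{15}$$
Indeed, the derivative of $y/(1-y)$ is at most $\frac94$ on $[0,\frac13]$, so the last two expressions are largest at $y_u=\frac13$.

*Three heavy vertices.* The weight is at most $\frac94$.

*Two heavy vertices and a light vertex $v$.* The weight is at most $\frac32+\frac15+\frac12k_v+2y_v\le\frac{37}{10}$.

*One heavy vertex and two light vertices $u,v$.* If both are low, the weight is at most
$$\tfrac34+\tfrac25+\tfrac32(k_u+k_v)+\tfrac12(3-k_u-k_v)\le\tfrac94+\tfrac25+\tfrac43=\tfrac{239}{60}.$$
If both are medium, it is at most $\frac34+\frac{12}5+\frac56=\frac{239}{60}$.

If $v$ is low and $u$ is medium, it is at most
$$\begin{aligned}&\tfrac34+\left(\tfrac15+\tfrac32k_v\right)+\left(\tfrac7{10}+\tfrac32y_u\right)+\tfrac12\left(\tfrac12+y_u\right)+\theta_u\left(\tfrac32-k_v\right)+2(1-k_v)(1-2\theta_u)\\ &\qquad=\tfrac{39}{10}-\tfrac12k_v+2y_u+\theta_u\left(3k_v-\tfrac52\right).\end{aligned}$$
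This is affine in $k_v\in[0,\frac23]$. By (15), it is at most $\frac{39}{10}$ at $k_v=0$, and at most $\frac{107}{30}+\frac5{12}=\frac{239}{60}$ at $k_v=\frac23$.

*Three light vertices.* Unless exactly one vertex is low, the edges contribute nothing and the weight is at most $\frac{18}5$. If $v$ is low and $u_1,u_2$ are medium, the weight is
$$\tfrac15+\tfrac32k_v+\sum_{i=1}^2\left[\tfrac7{10}+\tfrac32y_{u_i}+(1-k_v)(1-2\theta_{u_i})\right].$$
This is again affine in $k_v$. By (15), it is at most $\frac15+2\cdot\frac{17}{10}=\frac{18}5$ at $k_v=0$, and at most $\frac65+2(\frac{31}{30}+\frac16)=\frac{18}5$ at $k_v=\frac23$. ∎

### 4.5. Conclusion

Sum Lemma 6 over the light vertices and apply Lemma 7 to every edge of $E_L$. This gives
$$\sum_{v\text{ light}}y_va_v\le\beta\sum_v\epsilon_v+\sum_{v\text{ light}}\left(\frac{y_vh_vz_v}{2\beta-k_v}+R_v\right)+\sum_{uv\in E_L}\left(y_uy_v+\frac{z_u+z_v}2+\rho_{uv}\,j_{uv}\right).$$
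Insert this into Lemma 5, and use Lemma 8 together with the identity
$$\sum_vk_vz_v=\sum_{v\text{ heavy}}k_vz_v+\sum_{v\text{ light}}h_vz_v+\sum_{uv\in E_L}(z_u+z_v).$$
We obtain
$$\beta\Big(T(K)+\sum_v\epsilon_v-\beta^2\gamma\Big)\ \ge\ \frac{\eta^2}2+\frac{\beta\tau}{60}+\sum_{v\text{ heavy}}\frac{k_vz_v}2+\sum_{v\text{ light}}\frac{k_vh_vz_v}{2(2\beta-k_v)}. \tag{16}$$
Every term on the right is nonnegative. This proves the inequality in Proposition 4.

Suppose that $T(K)+\sum_v\epsilon_v=\beta^2\gamma$. By (16), $\eta=0$ and $K$ is triangle-free. Lemmas 6 and 7 must hold with equality for every light vertex and every edge of $E_L$. Their strictness statements therefore give $E_L=\varnothing$.

So every non-isolated vertex $v$ is heavy or has a heavy neighbour, and (16) gives $z_v=0$. In other words, the neighbourhood of every non-isolated vertex meets every edge.

Since $m=\beta\gamma>0$, there is an edge $uv$, and we may take $v$ to be heavy. The sets $N(u)$ and $N(v)$ are disjoint and each meets every edge, so every edge joins $N(u)$ to $N(v)$. For $x\in N(u)$, the set $N(x)\subseteq N(v)$ must meet every edge at $v$, so $N(x)=N(v)$. Thus $K$ is the complete bipartite graph between $N(u)$ and $N(v)$, together with isolated vertices.

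We now have $k_uk_v=\beta\gamma$ and $k_v\ge\beta$, so $k_u\le\gamma$. Minimality applied to $N(u)$ gives
$$\beta\gamma\le\tfrac12k_u(n-k_u).$$
The right side is strictly increasing for $k_u\in[0,\gamma]$, and equals $\beta\gamma$ at $k_u=\gamma$. Hence $k_u=\gamma$ and $k_v=\beta$, and there are $\beta$ isolated vertices. This graph has $T(K)=\beta^2\gamma$, so every $\epsilon_v$ is zero. This completes the proof of Proposition 4. ∎

## 5. A geometric consequence

Let $c_3$ be the largest constant such that, for every set of $n$ points in general position in $\mathbb R^3$, some point of $\mathbb R^3$ lies in at least $(c_3-o(1))\binom n4$ of the tetrahedra they span. Gromov's method [4], as stated in [6, 7], gives $c_3\ge\frac12\varphi_2(1/8)$. Theorem 3 therefore yields
$$c_3\ge\frac{3(2+\sqrt2)}{128}>0.08002,$$
improving the bound $0.07480$ of [6].
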